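\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Sums of a prime and the integer part of a real power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Kalm\'ar's question on the density of the integers $p+\lfloor\theta^k\rfloor$ affirmatively for all real $\theta>1$ outside a set of Hausdorff dimension zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Problems of \emph{Romanoff type} ask whether adding a very thin sequence to the primes produces a set of positive density. Such a sequence must have at least a constant times $\log x$ terms up to $x$, so geometric progressions form the critical case. Romanoff \cite{Rom} proved in 1934 that the integers $p+a^k$, with $p$ prime, have positive lower density for every integer $a\ge 2$. Kalm\'ar asked whether the same holds for the integers $p+\lfloor\theta^k\rfloor$, where $\theta>1$ is any real number. The question was recorded by Erd\H{o}s \cite{Er61} and is Problem 244 in \cite{Bloom}. Romanoff's theorem has been extended to other sequences with arithmetic structure: see \cite{Er50} for divisibility chains and \cite{BaLu,Dub} for linear recurrences. For a general real base no such structure is available, and Romanoff's method loses a factor $\log\log x$. The best result known to us is due to Ding \cite{Ding}, who answered the question affirmatively for Lebesgue almost all $\theta$.

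In this paper we reduce the exceptional set from Lebesgue measure zero to Hausdorff dimension zero, and we do so for all real geometric progressions at once. Equidistribution of $\lfloor\theta^k\rfloor$ in residue classes cannot give such a result. Indeed, a nested interval construction shows that the $\theta$ for which $\lfloor\theta^k\rfloor$ is even for all $k\ge1$ already form a set of positive dimension. We show instead that, if Romanoff's method fails on every large set of exponents $k$, then the residues of the sequence determine the progression almost completely.

For $\xi>0$ and $\theta>1$, let $\underline d(\xi,\theta)$ and $\overline d(\xi,\theta)$ be the lower and upper asymptotic densities of the set
$$
\mathcal R(\xi,\theta):=\{p+\lfloor\xi\theta^k\rfloor\ :\ p \mbox{ prime},\ k=0,1,2,\dots\}.
$$
We prove the following.

\begin{theorem}\label{main}
The set of pairs $(\xi,\theta)\in(0,\infty)\times(1,\infty)$ with $\underline d(\xi,\theta)=0$ has Hausdorff dimension zero. More precisely, there is an absolute constant $c>0$ such that, for every $0<\varepsilon\le1$, the inequality
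\begin{equation}\label{mainbound}
\underline d(\xi,\theta)\ge\frac{c\,\varepsilon^2}{\log 2\theta}
\end{equation}
holds outside a set of pairs of Hausdorff dimension at most $\varepsilon$. The same statements hold with $\overline d$ in place of $\underline d$ and packing dimension in place of Hausdorff dimension.
\end{theorem}

\noindent{\bf Remarks}:
\begin{enumerate}
\item Projecting to the second coordinate, we obtain a set of Hausdorff dimension zero such that every $\theta>1$ outside it satisfies $\underline d(\xi,\theta)>0$ for \emph{all} $\xi>0$. Kalm\'ar's question is the case $\xi=1$. For instance, the answer is affirmative for almost every point of the middle third Cantor set in $[1,2]$, with respect to its natural measure. Likewise, there is a set of dimension zero such that every $\xi>0$ outside it satisfies $\underline d(\xi,\theta)>0$ for \emph{all} $\theta>1$.\\

\item The prime number theorem gives $\overline d(\xi,\theta)\le 1/\log\theta$. Hence the order of magnitude in \eqref{mainbound} is best possible as $\theta\to\infty$.\\

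\item We do not prove that the exceptional set is empty, and the theorem does not decide any given base such as $3/2$ or $e$. The remaining difficulty is Diophantine. Suppose that every positive integer $M$ divides $\lfloor\theta^k\rfloor$ for all large $k$. Then the elements of $\mathcal R(1,\theta)$ are coprime to $M$ apart from a set of density zero. So $\overline d(1,\theta)\le\varphi(M)/M$ for all $M$, and $\overline d(1,\theta)=0$. An affirmative answer for every base must therefore exclude such $\theta$. For these, $\theta^k/M$ eventually stays within $1/M$ of an integer. Ruling this out for transcendental $\theta$ is a problem of the same kind as the classical question of whether the distance from $\lambda\theta^k$ to the nearest integer can tend to zero with $\lambda\ne0$; see \cite{Bug}.\\

\item The proof uses three known ideas: Romanoff's second moment argument \cite{Rom}, the pair counting behind Gallagher's larger sieve \cite{Gal}, and the covering argument of Erd\H{o}s \cite{Er40} and Kahane \cite{Kah} for Bernoulli convolutions, which is explained in \cite{PSS}. The Erd\H{o}s--Kahane argument predicts a sequence term by term from the fact that most terms are close to integers. In our setting the information consists of congruences, whose moduli and residues depend on the sequence. We use them to predict the sequence in jumps of variable length.
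\end{enumerate}

\section{A covering approach}

Throughout, $p$ and $q$ denote primes, and the constants implied by $\ll$, $\gg$ and $O$ are absolute. The dimension bounds will come from the following standard lemma. For the properties of dimensions that we use, see \cite{Fal}.

\begin{lemma}\label{cover}
Let $A>1$ and $\sigma>0$. Suppose that, for all large integers $K$, the set $\mathcal B_K\subseteq\R^2$ can be covered by at most $A^{\sigma K}$ sets of diameter at most $A^{-K/2}$. Then $\limsup\mathcal B_K$ has Hausdorff dimension at most $2\sigma$, and $\liminf\mathcal B_K$ has packing dimension at most $2\sigma$.
\end{lemma}

\begin{proof}
For $s>2\sigma$ the series $\sum_K A^{\sigma K}A^{-sK/2}$ converges. Hence $\limsup\mathcal B_K$ has $s$-dimensional Hausdorff measure zero. The set $\liminf\mathcal B_K$ is the union of the countably many sets $\bigcap_{K\ge K_0}\mathcal B_K$, and each of these has upper box dimension at most $2\sigma$.
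\end{proof}

Fix an integer $A\ge4$ and a real number $0<\eta\le1$. Put
$$
\mathcal D_A:=[1,A^2]\times[A,A^2],\qquad j_0:=\left\lceil \frac{200}{\eta}+\log A\right\rceil .
$$
For every integer $j\ge j_0$ we have
\begin{equation}\label{jlarge}
\log A\le j,\qquad 8j^4\le 2j^9\le 2^{j/2},\qquad 4j^{20}\le A^{j^2}.
\end{equation}
Let $K$ be an integer which is sufficiently large in terms of $A$ and $\eta$. Define the integer $J$ by
$$
\tfrac12\sqrt K<2^J\le\sqrt K,
$$
and let $\mathcal P_j$ be the set of primes in $(2^{j-1},2^j]$.

For $(\xi,\theta)\in\mathcal D_A$ write
$$
a_k:=\lfloor\xi\theta^k\rfloor\qquad(k\ge0).
$$
This is a strictly increasing sequence of positive integers. The following notions depend on $(\xi,\theta)$ and $K$.

\begin{itemize}
\item Let $j_0\le j\le J$ and $p\in\mathcal P_j$. A residue class modulo $p$ is \emph{popular} if it contains $a_k$ for at least $K/j^3$ indices $k\in\{1,\dots,K\}$. There are at most $j^3$ popular classes modulo $p$.
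\item For $j_0\le j\le J$, let $\mathcal S_j$ be the set of all integers which lie in a popular class modulo $p$ for at least $2^j/j^3$ primes $p\in\mathcal P_j$.
\item An index $k\in\{1,\dots,K\}$ is \emph{good} if $a_k$ lies in none of the sets $\mathcal S_j$.
\end{itemize}

Let $\mathcal B_K$ be the set of pairs in $\mathcal D_A$ which have fewer than $\eta K$ good indices. The next two sections establish the following.

\begin{theorem}\label{tech}
Let $K$ be sufficiently large in terms of $A$ and $\eta$.\\

(i) If $(\xi,\theta)\in\mathcal D_A\setminus\mathcal B_K$ and $\xi\theta^K\le x<\xi\theta^{K+1}$, then
$$
\#\bigl(\mathcal R(\xi,\theta)\cap[1,2x]\bigr)\gg\frac{\eta^2x}{\log\theta}.
$$

(ii) The set $\mathcal B_K$ can be covered by at most $A^{23\eta K}$ sets of diameter at most $A^{-K/2}$.
\end{theorem}

To deduce Theorem \ref{main}, take $\eta=\varepsilon/50$. By part (ii) and Lemma \ref{cover}, the set $\mathcal E_A:=\limsup\mathcal B_K$ has Hausdorff dimension at most $46\eta\le\varepsilon$. By part (i),
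\begin{equation}\label{local}
\underline d(\xi,\theta)\gg\frac{\varepsilon^2}{\log\theta}\qquad\mbox{if }(\xi,\theta)\in\mathcal D_A\setminus\mathcal E_A.
\end{equation}

Now let $\xi>0$ and $\theta>1$ be arbitrary. Let $m$ be the least positive integer with $\Theta:=\theta^m\ge4$. Then $\Theta<4\theta$, so $\log\Theta\le2\log2\theta$. Choose $l\in\mathbb Z$ with $\Xi:=\xi\Theta^l\in[1,\Theta)$. Then $(\Xi,\Theta)\in\mathcal D_A$ for $A=\lfloor\Theta\rfloor$. All but finitely many of the numbers $\lfloor\Xi\Theta^k\rfloor$ occur in the sequence $\lfloor\xi\theta^k\rfloor$. Since the primes have density zero, it follows that
$$
\underline d(\xi,\theta)\ge\underline d(\Xi,\Theta).
$$
By \eqref{local}, the inequality \eqref{mainbound} therefore holds with an absolute constant $c$, unless $(\xi,\theta)$ lies in the image of some $\mathcal E_A$ under one of the maps
$$
(\Xi,\Theta)\mapsto(\Xi\Theta^{-l},\Theta^{1/m}).
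$$
These maps are Lipschitz on $\mathcal D_A$, and there are countably many triples $(A,l,m)$. So the exceptions to \eqref{mainbound} have Hausdorff dimension at most $\varepsilon$. A pair with $\underline d(\xi,\theta)=0$ is an exception for every $\varepsilon$, which gives the first assertion.

A pair outside $\liminf\mathcal B_K$ satisfies the hypothesis of part (i) for infinitely many $K$. Hence the same argument, with $\mathcal E_A:=\liminf\mathcal B_K$, proves the assertions on upper density and packing dimension.

\section{Proof of Theorem \ref{tech}(i)}

\subsection{Reduction to a sum over pairs}
For a non-zero integer $h$ put
$$
g(h):=\prod_{p\mid h}\left(1+\frac1p\right).
$$
Apart from the estimates of Chebyshev and Mertens, we need only the following upper bound sieve estimate.

\begin{lemma}\label{sieve}
Uniformly for $x\ge2$ and integers $h\ne0$, the number of primes $p\le x$ for which $p+h$ is prime is $O\left(g(h)x(\log x)^{-2}\right)$.
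\end{lemma}

\begin{proof}
For even $h$ this follows from \cite[Theorem 3.11]{HaRi}. For odd $h$, one of the two primes equals $2$.
\end{proof}

Let $\mathcal G$ be the set of good indices, so that $|\mathcal G|\ge\eta K$. Define
$$
r(n):=\#\{(p,k)\ :\ p\le x,\ k\in\mathcal G,\ p+a_k=n\}.
$$
This function is supported on $\mathcal R(\xi,\theta)\cap[1,2x]$, and
\begin{equation}\label{first}
\sum_n r(n)=|\mathcal G|\,\pi(x)\gg\frac{|\mathcal G|\,x}{\log x}.
\end{equation}
The $a_k$ are distinct, so Lemma \ref{sieve} gives
\begin{equation}\label{second}
\sum_n r(n)^2\ll\frac{|\mathcal G|\,x}{\log x}+\frac{x}{(\log x)^2}\sum_{k\in\mathcal G}U(k),
\qquad\mbox{where}\quad U(k):=\sum_{\substack{1\le l\le K\\ l\ne k}}g(a_k-a_l).
\end{equation}

\subsection{Estimation of $U(k)$}
Since $\xi\le A^2\le\theta^2$ and $K$ is large, we have
\begin{equation}\label{logx}
\log x\le(K+3)\log\theta\le K^2.
\end{equation}
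Let $0<|h|\le x$. Then $h$ has $O(K^2)$ prime factors, and so
$$
\sum_{\substack{p\mid h\\ p>2^J}}\frac1p\le\sum_{\sqrt K/2<p\le K^2}\frac1p+O(1)\ll1.
$$
Thus the primes above $2^J$ contribute a bounded factor to $g(h)$. We expand the rest of the product and sort the terms by their largest prime. This gives
$$
g(h)\ll 1+\sum_{\substack{p\mid h\\ p\le2^J}}\frac1p\prod_{q<p}\left(1+\frac1q\right)
\ll1+\sum_{\substack{p\mid h\\ p\le 2^J}}\frac{\log p}{p}.
$$
Consequently,
\begin{equation}\label{Usum}
U(k)\ll K+\sum_{p\le2^J}\frac{\log p}{p}\,N_p(k),
\end{equation}
where $N_p(k)$ is the number of $l\in\{1,\dots,K\}$ with $a_l\equiv a_k\pmod p$.

Since $N_p(k)\le K$, the primes $p\le2^{j_0-1}$ contribute $O(Kj_0)$ to \eqref{Usum}. Now suppose that $k$ is good and $j_0\le j\le J$. The class of $a_k$ is popular for fewer than $2^j/j^3$ primes in $\mathcal P_j$. For each of the other primes in $\mathcal P_j$ we have $N_p(k)<K/j^3$. Therefore
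$$
\sum_{p\in\mathcal P_j}\frac{\log p}{p}\,N_p(k)\le\frac{j}{2^{j-1}}\left(\frac{2^j}{j^3}\cdot K+2^j\cdot\frac K{j^3}\right)=\frac{4K}{j^2}.
$$
Summing over $j$, we obtain
\begin{equation}\label{Ubound}
U(k)\ll Kj_0\qquad\mbox{for all }k\in\mathcal G.
\end{equation}

\subsection{Completion of the proof}
By the Cauchy--Schwarz inequality, \eqref{first}, \eqref{second} and \eqref{Ubound},
$$
\#\bigl(\mathcal R(\xi,\theta)\cap[1,2x]\bigr)\ge\frac{\left(\sum_n r(n)\right)^2}{\sum_n r(n)^2}\gg\frac{|\mathcal G|\,x}{\log x+Kj_0}.
$$
We have $\theta\ge A\ge4$, and hence $j_0\ll\eta^{-1}\log\theta$. Together with \eqref{logx}, this shows that the last denominator is $O(\eta^{-1}K\log\theta)$. Since $|\mathcal G|\ge\eta K$, Theorem \ref{tech}(i) follows.

\section{Proof of Theorem \ref{tech}(ii)}

We shall bound the number of values that $(a_{K-1},a_K)$ takes on $\mathcal B_K$. Each value confines $(\xi,\theta)$ to a set of small diameter.

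\subsection{Application of the larger sieve}
The sets $\mathcal S_j$ have very few elements even in very long intervals. The proof is Gallagher's pair counting argument \cite{Gal}.

\begin{lemma}\label{larger}
Let $j_0\le j\le J$. Every interval of length at most $\exp(2^{j/2})$ contains at most $2j^9$ elements of $\mathcal S_j$.
\end{lemma}

\begin{proof}
Suppose that the interval contains $t\ge1$ elements of $\mathcal S_j$. For $p\in\mathcal P_j$ and a popular class $b$ modulo $p$, let $t_{p,b}$ be the number of these elements which lie in $b$. There are at most $2^jj^3$ such pairs $(p,b)$. By the definition of $\mathcal S_j$, we have $\sum_{p,b} t_{p,b}\ge t\,2^j/j^3$. The Cauchy--Schwarz inequality gives
$$
\sum_{p,b}t_{p,b}^2\ge\frac{t^2\,2^j}{j^9}.
$$
On the other hand, all primes in $\mathcal P_j$ exceed $e$. So the difference of two distinct integers in the interval is divisible by at most $2^{j/2}$ of them. Counting equal and distinct pairs of elements separately and using \eqref{jlarge}, we get
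$$
\sum_{p,b}t_{p,b}^2\le t\,2^j+t^2\,2^{j/2}\le t\,2^j+\frac{t^2\,2^j}{2j^9}.
$$
The two inequalities together give $t\le2j^9$.
\end{proof}

\subsection{Prediction from two terms}
The next lemma is a form of the basic step in the Erd\H{o}s--Kahane argument.

\begin{lemma}\label{predict}
Let $0\le m<n$ be integers, and let $\mathcal F\subseteq\mathcal D_A$ be a non-empty set on which $a_m$ and $a_n$ are both constant.\\

(a) For each $i\ge m$, the values of $a_i$ on $\mathcal F$ lie in a set of at most $A^{4(i-m)}$ consecutive integers.\\

(b) If $m=K-1$ and $n=K$, then $\mathcal F$ has diameter at most $A^{-K/2}$.
\end{lemma}

\begin{proof}
Take $(\xi,\theta)$ and $(\xi',\theta')$ in $\mathcal F$, and put
$$
u_i:=\log(\xi\theta^i)-\log(\xi'\theta'^{\,i}).
$$
Then $|u_m|\le1/a_m$ and $|u_n|\le1/a_n\le1/a_m$. The function $i\mapsto u_i$ is affine with slope $\log\theta-\log\theta'$. Hence
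\begin{equation}\label{affine}
|\log\theta-\log\theta'|\le\frac2{a_m},\qquad |u_i|\le\frac{1+2|i-m|}{a_m}\quad\mbox{for all }i\ge0.
\end{equation}

Part (a) is trivial for $i=m$, so let $d:=i-m\ge1$. Both $\xi\theta^i$ and $\xi'\theta'^{\,i}$ are at most $2a_mA^{2d}$. By the mean value theorem and \eqref{affine},
$$
|\xi\theta^i-\xi'\theta'^{\,i}|\le 2a_mA^{2d}\,|u_i|\le(4d+2)A^{2d}.
$$
So the values of $a_i$ lie among at most $(4d+2)A^{2d}+2$ consecutive integers. As $A\ge4$, this number is at most $A^{4d}$.

For (b), note that $u_0=\log\xi-\log\xi'$ and $a_{K-1}\ge A^{K-1}$. All coordinates in $\mathcal D_A$ are at most $A^2$. Thus \eqref{affine} shows that $\mathcal F$ has diameter $O(KA^{3-K})$, which is at most $A^{-K/2}$ for large $K$.
\end{proof}

\subsection{Construction of a chain of indices}
Let $(\xi,\theta)\in\mathcal B_K$. Lemma \ref{predict} requires two known terms, so we look for two nearby terms in the same set $\mathcal S_j$. For $j_0\le j\le J$, call an index $k\in\{1,\dots,K\}$ \emph{linked of type $j$} if
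$$
k>j^3,\qquad a_k\in\mathcal S_j,\qquad\mbox{and}\qquad a_m\in\mathcal S_j\ \mbox{ for some }m\in[k-j^2,k-1].
$$
Call $k$ \emph{linked} if it is linked of some type.

Fix $j$, and consider the indices $k$ with $a_k\in\mathcal S_j$ which are not linked of type $j$. Those which exceed $j^3$ are more than $j^2$ apart. So there are at most $j^3+K/j^2+1$ such indices. Since $j_0\ge200/\eta$ and $J\ll\log K$, the number of indices which are neither good nor linked is at most
$$
\sum_{j_0\le j\le J}\left(j^3+\frac K{j^2}+1\right)\le\frac K{j_0-1}+2J^4\le\eta K.
$$
There are fewer than $\eta K$ good indices. Hence at most $2\eta K$ indices are not linked.

We now descend from $K$ to $1$ by the following rule. If the current index $k>1$ is linked, we choose one of its types $j$ and pass to $k-j^3\ge1$. Otherwise we pass to $k-1$. Read in increasing order, the indices visited form a chain
$$
1=k_0<k_1<\dots<k_r=K,
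$$
whose steps are of two kinds:
\begin{itemize}
\item a \emph{short step} goes from $k-1$ to an index $k$ which is not linked;
\item a \emph{long step of type $j$} goes from $k-j^3$ to an index $k$ which is linked of type $j$.
\end{itemize}
The lengths of all the steps add up to $K-1$. Therefore
\begin{equation}\label{steps}
\#\{\mbox{short steps}\}\le2\eta K,\qquad
\sum_{\text{long steps}}j^2\le\frac1{j_0}\sum_{\text{long steps}}j^3\le\eta K,
\end{equation}
where $j$ denotes the type of the step.

\subsection{Completion of the proof}
We divide $\mathcal B_K$ into classes according to two pieces of data.

The first is the list of all popular residue classes. It involves at most $\sqrt K$ primes $p\le\sqrt K$, with at most $J^3$ classes for each prime. So the number of possible lists is at most
\begin{equation}\label{lists}
\bigl(\sqrt K+1\bigr)^{J^3\sqrt K}=\exp\left(O\bigl(\sqrt K(\log K)^4\bigr)\right).
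\end{equation}

The second is the sequence of steps in the chain. We encode it as a binary word, writing $0$ for a short step, and $j$ ones followed by $0$ for a long step of type $j$. The word determines the chain. By \eqref{steps} and $j+1\le j^2$, its length is at most $3\eta K$. So the number of possible words is at most
\begin{equation}\label{words}
2^{3\eta K+1}\le2A^{3\eta K/2}.
\end{equation}

Fix one class. The sets $\mathcal S_j$ and the chain are then the same for all pairs $(\xi,\theta)$ under consideration. We move up the chain and count the possible values of
$$
{\bf s}_k:=(a_{k-1},a_k).
$$
Since $1\le a_0\le A^2$ and $1\le a_1\le A^4$, there are at most $A^6$ values of ${\bf s}_1$.

Consider a short step from $k-1$ to $k$, and fix ${\bf s}_{k-1}$. By Lemma \ref{predict}(a), there are at most $A^8$ values of $a_k$, and hence of ${\bf s}_k$.

Consider a long step of type $j$ from $l=k-j^3$ to $k$, and fix ${\bf s}_l$. There is an index $m\in[k-j^2,k-1]$ such that both $a_m$ and $a_k$ lie in $\mathcal S_j$. We fix $m$, which can be done in at most $j^2$ ways, and note that $m>l$. We apply Lemma \ref{predict}(a) with the known terms $a_{l-1}$ and $a_l$. It places each of $a_m$ and $a_k$ in a fixed interval of length at most
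$$
A^{4(j^3+1)}\le\exp(8j^4)\le\exp(2^{j/2}),
$$
where we have used \eqref{jlarge}. By Lemma \ref{larger}, there are at most $(2j^9)^2$ values of $(a_m,a_k)$. Once these two terms are fixed, Lemma \ref{predict}(a) leaves at most $A^{4j^2}$ values of $a_{k-1}$. By \eqref{jlarge} again, the number of values of ${\bf s}_k$ is at most
$$
j^2\cdot(2j^9)^2\cdot A^{4j^2}\le A^{5j^2}.
$$

We multiply these bounds along the chain and use \eqref{steps}. On each class, ${\bf s}_K$ takes at most $A^{6+16\eta K+5\eta K}$ values. In view of \eqref{lists} and \eqref{words}, the number of values of ${\bf s}_K$ on the whole of $\mathcal B_K$ is at most
$$
2A^{6+45\eta K/2}\exp\left(O\bigl(\sqrt K(\log K)^4\bigr)\right)\le A^{23\eta K}
$$
for large $K$. By Lemma \ref{predict}(b), the pairs with a given value of ${\bf s}_K$ form a set of diameter at most $A^{-K/2}$. This proves Theorem \ref{tech}(ii), and with it Theorem \ref{main}.

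\end{document}
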